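# The system ÿ = M exp y is either a Toda lattice or maximally non-integrable

Claude

*Autonomous unpublished manuscript*

**Abstract.** The equations $\ddot y_k=\sum_l M_{kl}\exp y_l$ are studied for an irreducible nonsingular symmetric matrix $M$ of any size $n\ge2$ and any signature. Unless they describe the open Toda lattice of a simple Lie algebra, the Lie algebra of their Malgrange–Galois groupoid is proved to be as large as the energy, the symplectic form and the scaling symmetry permit. For $n\ge3$ the same holds on the zero-energy level. Consequently, there is no additional first integral that is rational, Liouvillian, or contained in any differential field of finite transcendence degree. The result covers the Belinski–Khalatnikov–Lifshitz equations with their constraint.

**Highlights**

- The Galois algebra of the system is determined for every non-Toda matrix $M$.
- A single additional first integral expressible by classical functions already forces the system to be a Toda lattice.
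- Indefinite matrices, vanishing diagonal entries and the zero-energy constraint are included.

## 1. Introduction

The subject of this paper is the system

$$\ddot y_k=\sum_{l=1}^nM_{kl}\,e^{y_l},\qquad k=1,\dots,n,\quad n\ge 2. \tag{1}$$

The constant matrix $M$ is real or complex, symmetric and nonsingular. It is also irreducible: the graph with an edge $kl$ whenever $M_{kl}\neq0$ is connected. All variables are complex. Goldstein [1] has recently collected physical problems which lead to (1). Two of them illustrate the two possible behaviours.

a) The Belinski–Khalatnikov–Lifshitz (BKL) asymptotics of the Einstein equations is the zero-energy level of (1) for

$$M=\begin{pmatrix}-2&2&0\\2&-2&1\\0&1&-2\end{pmatrix}. \tag{2}$$

b) We call $M$ *of Toda type* if all $M_{kk}\ne0$ and $(2M_{kl}/M_{kk})$ is the Cartan matrix of a finite-dimensional simple Lie algebra. Then (1) is an open Toda lattice, with $n$ independent commuting polynomial first integrals [2, 3].

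In [1], integrability is treated through the criterion of Adler and van Moerbeke [4]. That criterion concerns algebraic integrability and presupposes a definite kinetic energy. Kozlov and Treshchev [5] classified the Euclidean systems with exponential interaction which have a complete set of polynomial integrals. Combot [6] extended their necessary conditions to rational integrals. For indefinite kinetic energy there are tests of Painlevé type [7, 8, 9] and a proof of Birkhoff non-integrability for Bianchi models [10]. Each of these results excludes one kind of integrability in one class of functions.

Malgrange's Galois groupoid [11] records all algebraic structures preserved by a flow at once: integrals, symmetries, tensors, foliations and connections. It has been computed for Painlevé equations [12, 13, 14], but we know of no computation for (1). We determine its Lie algebra for every $M$ not of Toda type (Theorem 2). We deduce that the derivatives of any additional first integral include infinitely many algebraically independent functions (Corollary 1).

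Several ingredients have precedents. The resonances and the secularity condition of subsection 2.5 come from [5], and the expansion about a single exponential is used in [6]. Degenerations of Galois groupoids are studied in [15]. The arguments with reflections and transvections are variants of those in [16, 17] and of Steinberg's theorem on exterior powers of reflection representations. The new step is to make the resonances act on differential invariants of all orders.

Section 2 reduces the invariants to the limit of free motion and derives the conditions which they satisfy there. Section 3 solves these conditions and draws the consequences for integrability.

## 2. General properties of the system (1)

### 2.1. Hamiltonian structure

Let $E$ be a complex vector space with a basis $\alpha_1,\dots,\alpha_n$ and the bilinear form $(\alpha_k,\alpha_l)=M_{kl}$. A vector $\gamma$ is *null* if $(\gamma,\gamma)=0$. Otherwise $s_\gamma$ denotes the reflection along $\gamma$. For $x,p\in E$ put $y_k=(\alpha_k,x)$, $q_k=e^{y_k}$ and

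$$K=\tfrac12(p,p),\qquad H=K-\sum_kq_k,\qquad X_fg=\{f,g\}=(\nabla_pf,\nabla_xg)-(\nabla_xf,\nabla_pg).$$

System (1) is the vector field $X=X_H$. The symplectic form $\omega=d(p,dx)$ satisfies $\iota_{X_f}\omega=-df$. The words "rational" and "regular" refer to the coordinates $(q,p)$.

We treat two phase spaces $\Sigma$ in parallel.

- **(A)** $\Sigma$ is the whole space, and $Q=E\setminus\{0\}$.
- **(B)** $n\ge3$, $\Sigma=\{H=0\}$, and $Q=\{p\neq0:K=0\}$.

In both cases $Q$ is smooth, irreducible and spans $E$. It is the set of momenta in the free limit $q=0$, where $X$ becomes $X_K=(p,\nabla_x)$. We write $d=\dim\Sigma$.

### 2.2. Symmetries

Define $\rho\in E$ by $(\rho,\alpha_k)=1$ for all $k$. The scaling symmetry of (1) is

$$S=(p,\nabla_p)+2(\rho,\nabla_x),\qquad SH=2H,\qquad [S,X_f]=X_{Sf-f}.$$

In particular $[S,X]=X$. The form $\theta=\iota_S\omega=(p,dx)-2(\rho,dp)$ satisfies $d\theta=\omega$ and $\theta(X)=2H$.

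A holomorphic germ $f(x,p)$ is called *admissible* if

$$Xf=0,\qquad Sf=f. \tag{3}$$

It is *free-admissible* if (3) holds with $X_K$ in place of $X$. Where $X$ and $S$ are independent, the Frobenius theorem allows an admissible germ to be prescribed arbitrarily on a transversal of codimension two. The lowest-order terms of admissible germs are therefore exactly the homogeneous polynomials in the covectors annihilating $X$ and $S$. The same holds for $X_K$ and $S$ at all points with $p\ne0$.

**Remark 2.1.** The fields $X$ and $S$ are dependent only along the self-similar solution $q_k=a_k/t^2$ of [1].

### 2.3. Differential invariants

We use the formulation of [14]. A *frame* of order $N$ is the $N$-jet of a local biholomorphism $(\mathbb C^d,0)\to\Sigma$. Every vector field on $\Sigma$ acts on frames, and we denote this prolongation by the same letter.

A *differential invariant* is a rational function $F$ on the frames of some order with $XF=0$. For example, the components in a frame of an invariant rational tensor field are differential invariants. The *Galois algebra* consists of the germs of vector fields, at generic points, which annihilate all differential invariants.

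**Theorem 1.** *Every element of the Galois algebra has the form $cX+X_f$, with $c\in\mathbb C$ and $f$ admissible.*

**Proof.** Such a field $Z$ preserves $X$, $H$ and $\omega|_\Sigma$. The flow of $X$ changes $S$ by a constant multiple of $X$, so $Z$ also preserves the exterior product of the 1-jets of $S$ and $X$. Hence $[Z,S]$ is a constant multiple of $X$. After subtracting some $cX$ we have $[Z,S]=0$, and $Z$ preserves $\theta|_\Sigma$.

The function $f=\theta(Z)$ then satisfies (3), and $\iota_Z\omega=-df$ on $\Sigma$. In case (A), $Z=X_f$. In case (B), extend $f$ to an admissible germ. Then $Z-X_f=gX$ on $\Sigma$, with $Xg=0$ and $Sg=-g$. Extend $g$ subject to these equations and replace $f$ by $f+gH$. ∎

Our aim is the converse. For this we add the boundary $q_k=0$.

Let $\bar\Sigma$ be the closure of $\Sigma$ in the $(q,p)$-space, with the origin removed. It is isomorphic to $\mathbb C^d\setminus\{0\}$; in case (B) one eliminates any one $q_k$. Describe a jet $(x(\epsilon),p(\epsilon))$ by its base point $(q,p)$ and its Taylor coefficients $\xi$ of positive order. Let $J$ be the variety of all $(q,p,\xi)$ over $\bar\Sigma$, subject in case (B) to $H(x(\epsilon),p(\epsilon))=0$ up to order $N$.

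The gradients $\nabla_xH$ and $\nabla_pH$ never vanish together on $\bar\Sigma$. Therefore $J$ is a tower of affine-space bundles over $\bar\Sigma$. It is smooth and irreducible, every divisor on it is principal, and each divisor $q_k=0$ is irreducible. The frames are dense in $J$.

Let $J_0=J\cap\{q=0\}$. It is the space of jets in $E\times Q$, with the base value of $x$ forgotten.

The $q_k$ are part of a local coordinate system along $J_0$. A function regular there has a lowest-order part $\sum q^\nu G_\nu$, where the $G_\nu$ are functions on $J_0$. On this part $X$ acts by $G_\nu\mapsto((m,p)+X_K)G_\nu$, with $m=\sum\nu_k\alpha_k$.

On functions polynomial in $\xi$ and rational in $p$, the derivation $X_K$ is locally nilpotent and commutes with multiplication by $(m,p)$. This gives a fact which we use repeatedly:

$$(m,p)+X_K\ \text{ is injective on such functions whenever } m\ne0. \tag{4}$$

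**Lemma 1.** *Every differential invariant is a quotient of two differential invariants regular on $J$.*

**Proof.** Write $F=G_1/G_2$ with regular $G_i$ having no common divisor. Then $XG_i=\Lambda G_i$ with $\Lambda$ regular.

The rescaling of $\epsilon$ grades the regular functions by non-negative degrees, and $X$ preserves this grading. Comparing top degrees shows that $\Lambda$ has degree zero, so it is a polynomial on $\bar\Sigma$. Next, $X$ raises the weight with respect to $S$ by one. Comparing top and bottom weights shows that $\Lambda$ has weight one, so it is linear in $p$.

Divide $G_i$ by the largest possible monomial in $q$. The quotient $G_i'$ satisfies $XG_i'=(\mu,p)G_i'$ for some $\mu\in E$, and it has a nonzero restriction to each divisor $q_k=0$. Apply (4) to the lowest-order part of this restriction. It gives $\mu=\sum_{l\ne k}\nu_l\alpha_l$. As $k$ is arbitrary, $\mu=0$.

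Thus $F$ is a monomial in $q$ times $G_1'/G_2'$, and $XF=0$ forces the monomial to be constant. ∎

From now on $F$ denotes an arbitrary invariant regular on $J$, of any order, and $F_0=F|_{J_0}$.

**Remark 2.2.** In case (B) a field $X_f$ need not be tangent to $E\times Q$. We then compute $X_fF_0$ with a local extension of $F_0$ and restrict the result. Two extensions differ by a combination of the Taylor coefficients of $K(p(\epsilon))$, so the results differ by a combination of those of $X_Kf$. If $X_Kf$ is holomorphic, the presence of a pole in $X_fF_0$ does not depend on the extension.

### 2.4. The exact solutions with one exponential

Call a non-null vector $\gamma$ a *mirror* if, near every $p$ in a dense Zariski open subset of $Q$, there is a canonical map

$$T(x,p)=(s_\gamma x+\tau(p),\,s_\gamma p) \tag{5}$$

which commutes with $S$ and satisfies $F_0\circ T=F_0$ for all $F$.

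Fix an index $j$. Put $\alpha=\alpha_j$, $a=M_{jj}$, $u=(\alpha,p)$, $z=q_j/u^2$, and

$$h(z)=-\frac2a\ln\Big(1-\frac{az}2\Big),\qquad \Omega(x,p)=\big(x+h(z)\alpha,\ p+uzh'(z)\alpha\big).$$

For $a=0$ we take $h(z)=z$.

**Lemma 2.** *The map $\Omega$ is canonical, and $(K-q_j)\circ\Omega=K$. If $a\ne0$, then $\alpha_j$ is a mirror, with $T$ defined wherever $u\ne0$.*

**Proof.** The function $g=zh'$ satisfies $zg'=ze^{ah}=g+ag^2/2$. Hence

$$(K-q_j)\circ\Omega-K=u^2\big(g+\tfrac a2g^2-ze^{ah}\big)=0,$$

$$\Omega^*\omega-\omega=\tfrac2z\big(g+\tfrac a2g^2-zg'\big)\,du\wedge dz=0.$$

Put $q_l=0$ for $l\ne j$. Then $F\circ\Omega$ is rational and annihilated by $X_K$. Expanding it in powers of $q_j$ and using (4), we get $F\circ\Omega=F_0$.

For $a\ne0$ put $w=az/2$ and

$$T(x,p)=\Big(x-\frac2a(\ln w)\,\alpha,\ s_\alpha p\Big)=\Big(s_\alpha x+\frac2a\ln\frac{2u^2}a\;\alpha,\ s_\alpha p\Big).$$

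This map is canonical, commutes with $S$, and sends $(u,w)$ to $(-u,1/w)$. Substitution shows that $\Omega\circ T$ and $\Omega$ differ only by the constant translation of $x$ through $\frac2a\ln(-1)\,\alpha$. This translation changes neither $q_j$ nor $\xi$. Therefore $F_0\circ T=F_0$. ∎

### 2.5. Small perturbations of these solutions

Switch on a second exponential $q_l$, and put

$$m_\lambda=\alpha_l+\lambda\alpha_j,\qquad \chi_\lambda=\frac{u^{-2\lambda}e^{(m_\lambda,x)}}{(m_\lambda,p)},\qquad c_k=\frac1{k!}\prod_{i=0}^{k-1}\Big(M_{jl}+\frac i2M_{jj}\Big).$$

Then $S\chi_\lambda=\chi_\lambda$ and $e^{M_{jl}h(z)}=\sum_kc_kz^k$, with $c_0=1$.

**Lemma 3.** *If $c_k\ne0$, then $X_{\chi_k}F_0$ has no poles outside $u=0$.*

**Proof.** Take $p_0\in Q$ with $(m_k,p_0)=0$ and $u\ne0$. Extend $F$ to a polynomial in $(q,\xi)$ whose coefficients are rational in $p$ and regular at $p_0$. Set all $q_i$ other than $q_j,q_l$ to zero, and compute modulo $q_l^2$ with formal series in $q_j$. We have

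$$H\circ\Omega=K-X_K\chi,\qquad \chi=\sum_ic_i\chi_i,\qquad F\circ\Omega=\sum_iq_j^i(A_i+q_lB_i).$$

Here $A_0$ extends $F_0$, and all $A_i,B_i$ are regular at $p_0$.

Modulo $q_l^2$, the operator $1-X_\chi$ is a canonical transformation taking $H\circ\Omega$ to $K$. Hence $(1-X_\chi)(F\circ\Omega)$ is annihilated by $X_K$ on the jets in $E\times Q$. By (4) it equals $F_0$ there. The terms with $q_lq_j^k$ give

$$c_kX_{\chi_k}A_0=q_lq_j^kB_k-\sum_{i=1}^kc_{k-i}X_{\chi_{k-i}}(q_j^iA_i).$$

The right side is regular at $p_0$, because $(m_{k-i},p_0)=-iu\ne0$. ∎

Call the ordered pair $(j,l)$ *secular* if all $c_k\ne0$. Equivalently, $2M_{jl}+iM_{jj}\ne0$ for every integer $i\ge0$.

**Lemma 4.** *Let $(j,l)$ be secular, and let the plane $\Pi$ spanned by $\alpha_j,\alpha_l$ be nondegenerate. Then every non-null $\gamma\in\Pi$ is a mirror. The map $T$ is defined wherever the projection $p_\Pi$ of $p$ is non-null.*

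**Proof.** The free-admissible germs $f$ with $X_fF_0=0$ for all $F$ form a Lie algebra $\mathfrak a$. We construct enough of its elements to obtain $T$ as a flow.

*Step 1.* Put $\kappa=-(\alpha_l,p)/u$, so that $(m_\lambda,p)=u(\lambda-\kappa)$. The function $u^{2\lambda}e^{-(m_\lambda,x)}X_{\chi_\lambda}F_0$ is a Laurent polynomial in $\lambda-\kappa$ whose coefficients are rational functions on $J_0$.

Suppose it contains a negative power. For all but finitely many integers $k\ge0$, the hypersurface $\kappa=k$ is nonempty, and at its generic points all the nonzero coefficients are finite and nonzero. Putting $\lambda=k$ then contradicts Lemma 3.

So $X_{\chi_\lambda}F_0$ is entire in $\lambda$. Take the residue of $G(\lambda)\chi_\lambda$ at $\lambda=\kappa$, for any holomorphic germ $G$. This gives

$$u\,G(\kappa)\,e^{\ell}\in\mathfrak a,\qquad \ell=(m_\kappa,x)-2(\kappa+1)\ln u .$$

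Note that $X_K$ and $S$ annihilate both $\kappa$ and $\ell$.

*Step 2.* We have $\{u,\ell\}=(\alpha,m_\kappa)$ and $\{\kappa,\ell\}=-(m_\kappa,m_\kappa)/u$. Hence

$$\{uGe^{k\ell},\,ue^{\ell}\}=u\big[(1-k)(\alpha,m_\kappa)G-(m_\kappa,m_\kappa)G'\big]e^{(k+1)\ell}.$$

Where $(m_\kappa,m_\kappa)\ne0$, the expression in square brackets can be made any germ in $\kappa$. By induction, $uG(\kappa)e^{k\ell}\in\mathfrak a$ for all $G$ and all $k\ge1$.

Finite sums of the functions $G(\kappa)e^{k\ell}$ realise every finite jet in $(\kappa,\ell)$. At any point, $X_fF_0$ depends only on a finite jet of $f$. Therefore $u\,\Phi(\kappa,\ell)\in\mathfrak a$ for every holomorphic $\Phi$. At generic points these are all the free-admissible functions of the four variables $(x_\Pi,p_\Pi)$. By continuity, every such function lies in $\mathfrak a$.

*Step 3.* Choose an orthonormal basis $e_1,e_2$ of $\Pi$ with $e_2$ parallel to $\gamma$. Write $p_\Pi=R(e_1\cos\vartheta+e_2\sin\vartheta)$, and make the canonical shift

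$$x'=x-\nabla_p\big[2(\rho,p_\Pi)\ln R\big].$$

Then $Sx'_\Pi=0$. The positions conjugate to the momenta $R,\vartheta$ are $x_R=(x',\partial_Rp)$ and $x_\vartheta=(x',\partial_\vartheta p)$.

The function $f=\frac12(R\vartheta^2+x_\vartheta^2/R)$ is free-admissible, so it lies in $\mathfrak a$. Its flow is

$$\dot R=0,\qquad \dot\vartheta=-x_\vartheta/R,\qquad \dot x_\vartheta=R\vartheta,\qquad \dot x_R=\tfrac12\big(\vartheta^2-x_\vartheta^2/R^2\big).$$

After time $\pi$, the variables $\vartheta$ and $x_\vartheta$ have changed sign, and $x_R$ has returned to its initial value. This map is $(x',p)\mapsto(s_\gamma x',s_\gamma p)$, which has the form (5). ∎

## 3. Integrability

Throughout this section, $M$ is not of Toda type. Let $\Gamma$ be the group generated by the reflections along all mirrors. We distinguish two alternatives.

**(I)** Some secular pair spans a nondegenerate plane. Then $\Gamma$ is infinite by Lemma 4.

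**(II)** There is no such pair. A null $\alpha_j$ would form such a pair with any neighbour in the graph of $M$. So all $\alpha_j$ are non-null, and they are mirrors. The group $W\subset\Gamma$ generated by their reflections is infinite, for the following reasons.

- If two neighbours span a degenerate plane, the product of their reflections acts on that plane as a nontrivial unipotent map.
- Otherwise no pair of neighbours is secular, in either order. Then $(2M_{kl}/M_{kk})$ is an indecomposable generalised Cartan matrix with Weyl group $W$. This group is finite only for finite type [18, Prop. 4.9], which is excluded.

**Lemma 5.** *The group $\Gamma$ is Zariski dense in $O(E)$. In alternative (II), so is $W$.*

**Proof.** By Lemmas 2 and 4, each $\alpha_i$ is a mirror or a limit of mirrors. So there is a basis of unit mirrors $\gamma_i$ whose Gram matrix is irreducible. In (II) we take $\gamma_i$ parallel to $\alpha_i$.

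The Lie algebra $\mathfrak h\subset\mathfrak{so}(E)=\Lambda^2E$ of the Zariski closure is nonzero and invariant under the $s_{\gamma_i}$. Put $e_{ik}v=(\gamma_k,v)\gamma_i$, and let $\mathfrak{gl}(E)$ act on $\Lambda^2E$ by derivations. There $s_{\gamma_i}$ acts as $1-2e_{ii}$, so each $e_{ii}$ preserves $\mathfrak h$. With $g_{ik}=(\gamma_i,\gamma_k)$ we have

$$[e_{ii},e_{kk}]=g_{ik}(e_{ik}-e_{ki}),\qquad [e_{ii},e_{ik}-e_{ki}]=e_{ik}+e_{ki}-2g_{ik}e_{ii},$$

$$[e_{ik},e_{kl}]=e_{il}-g_{il}e_{kk}.$$

By irreducibility of $(g_{ik})$, the $e_{ii}$ generate $\mathfrak{gl}(E)$. This algebra acts irreducibly on $\Lambda^2E$, whence $\mathfrak h=\mathfrak{so}(E)$. The group also contains a reflection. ∎

Let $p_0\in Q$, $m\ne0$ and $(m,p_0)=0$. Call the pair $(p_0,m)$ *resonant* if there is a holomorphic germ $r(p)$, with $r(p_0)\neq0$, such that

$$f=\frac{r(p)\,e^{(m,x)}}{(m,p)} \tag{6}$$

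satisfies $Sf=f$ and all the functions $X_fF_0$ are holomorphic near $p_0$.

**Lemma 6.** *There is a number $c\ne0$ with the following property. Suppose a polynomial in $m$ with coefficients in $\mathbb C(Q)$ vanishes at all resonant pairs $(p,m)$ with $p$ in a dense Zariski open set. Then, for generic $p$, it vanishes at every $m\in p^\perp$ with $(m,m)=c$.*

**Proof.** Composition with a map (5) preserves the form (6). So if $(p,m)$ is resonant, then $(s_\gamma p,s_\gamma m)$ is resonant too, provided $T$ is defined at $s_\gamma p$.

Let $Z$ be the set of resonant pairs with $(m,m)=c$. We first choose $c$ so that the projection of $Z$ to $Q$ is Zariski dense.

In (I), take $k$ with $c=(m_k,m_k)\ne0$. If $p_\Pi$ is non-null, some product $g$ of reflections along vectors of $\Pi$ gives $(m_k,gp)=0$. Then $(\alpha_j,gp)\ne0$, since $(gp)_\Pi\neq 0$. By Lemmas 3 and 4, $(p,g^{-1}m_k)\in Z$.

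In (II), take $c=M_{ll}$. By Lemma 3 with $k=0$, the projection contains the nonempty set $Q\cap\alpha_l^\perp\cap\{u\ne0\}$. The projection is $W$-invariant, because each generating reflection fixes the momenta at which its map $T$ is undefined. Its closure is therefore $O(E)$-invariant. In case (A) the closure contains vectors of every length, and in case (B) the group $O(E)$ is transitive on $Q$. Either way the closure is $Q$.

Now let $Z^+$ be the union of those components of the Zariski closure of $Z$ which dominate $Q$. It is nonempty and invariant under the reflection along each mirror. By Lemma 5 it is $O(E)$-invariant. By Witt's theorem, each nonempty fibre of $Z^+\to Q$ is the whole set $\{m\in p^\perp:(m,m)=c\}$. The polynomial vanishes on $Z^+$ over a dense open set. ∎

**Lemma 7.** *$X_fF_0=0$ for every free-admissible germ $f$ at a point of $E\times Q$.*

**Proof.** *Step 1: the linear system.* Consider linear differential operators in $(x,p)$ with coefficients in $\mathbb C(Q)$. They take functions on $E\times E$ to functions on $E\times Q$. Let $\mathcal D$ be the smallest $\mathbb C(Q)$-space of such operators which is closed under differentiation along $E\times Q$ and contains:

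- all compositions $D\circ X_K$ and $D\circ(S-1)$;
- the coefficients of $f\mapsto X_fF_0$, expanded in affine coordinates on the fibres of $J_0\to Q$, for all $F$.

If $D\in\mathcal D$ and $f$ is the function (6) of a resonant pair, then $Df$ is holomorphic, provided $p_0$ avoids a proper algebraic subset depending only on $D$. Indeed, this is true for the generators and is preserved by the operations.

Choose a basis of $\mathcal D$ whose elements of order $k$ have linearly independent principal symbols, for each $k$. Fix a point $(x,p)$ with $p$ outside a suitable countable union of proper subvarieties of $Q$. We may then assume that the generators and the basis elements are regular at $p$, and that these symbols remain independent there. An element of $\mathcal D$ regular at $p$ is a combination of the basis elements with coefficients regular at $p$.

Let $\mathfrak g$ be the space of formal solutions of $\mathcal D$ at this point. It consists of the formal free-admissible $f$ with $X_fF_0=0$ for all $F$, so it is a Lie algebra. Let $g_k$ be the space of terms of degree $k$ of those elements of $\mathfrak g$ which have no terms of lower degree.

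Since $\mathcal D$ is closed under differentiation, $f\in\mathfrak g$ if and only if $Df$ vanishes at the point for each basis element $D$. This is a triangular linear system for the Taylor coefficients of $f$. Consequently,

$$g_k\ \text{ is the annihilator of the principal symbols of order } k. \tag{7}$$

Let $V$ be the space of covectors annihilating $X_K$ and $S$ at the point. Then $g_k\subset\operatorname{Sym}^kV$. It suffices to prove equality for all $k$. Successive subtraction of lowest-order terms then puts every free-admissible germ in $\mathfrak g$, and the points allowed above are dense.

For $\zeta=(\mu,dx)+(\mu',dp)\in V$ write $\mu(\zeta)=\mu$. This map sends $V$ onto $p^\perp$, with kernel

$$L=\{(m,dp):m\in p^\perp\}.$$

The Poisson pairing is $\{(m,dp),\zeta\}=(m,\mu(\zeta))$.

*Step 2: $\eta^k\in g_k$ for all $\eta\in L$ and $k\ge0$.* Apply $D\in\mathcal D$ of order $k$ to (6). Up to a nonzero factor, the coefficient of $(m,p)^{-k-1}$ is the principal symbol of $D$ evaluated at $(m,dp)$. It must vanish at the resonant pairs. By Lemma 6 and homogeneity, the symbol vanishes on $L$. Now use (7).

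*Step 3: for every $v\in E\setminus\mathbb Cp$ there are $\phi\in g_2$ and $b\in p^\perp$ with $\partial_v\partial_b\phi\ne0$.* Here $\partial_v=(v,\nabla_x)$.

Suppose this fails for some $v$. By (7), $\partial_v\partial_b$ is the symbol at $p$ of an element of $\mathcal D$, for every $b\in p^\perp$. This is a linear condition on $v$ with rational coefficients, and we may assume that it has its generic rank at $p$. So there are rational vectors $v(p),b(p)\notin\mathbb Cp$ and an operator

$$D=\partial_v\partial_b+\partial_{v'}+(e,\nabla_p)+g\ \in\ \mathcal D .$$

The double pole of $Df$, for $f$ as in (6), gives $(e,m)=0$ at resonant pairs. By Lemma 6, $e$ is proportional to $p$. Subtracting a multiple of $S-1$, we may take $e=0$.

Linear functions of $p$ solve $\mathcal D$, because they generate translations of $x$. Hence $g=0$.

Now $Df=[(v,m)(b,m)+(v',m)]f$. By Lemma 6, the expression in square brackets vanishes for all $m\in p^\perp$ with $(m,m)=c$. Adding its values at $m$ and $-m$, we find that $(v,m)(b,m)$ vanishes on $p^\perp$. Then $v$ or $b$ lies in $\mathbb Cp$, a contradiction.

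*Step 4: $\zeta^2\in g_2$ for all $\zeta\in V$.* The Poisson bracket makes $g_2$ act on $V$ and on every $g_k$. The closed cone

$$C=\{\zeta\in V:\zeta^2\in g_2\}$$

contains $L$ and is invariant under $\exp(\operatorname{ad}g_2)$. In particular, if $\zeta,\zeta'\in C$ and $\{\zeta,\zeta'\}\ne0$, then $\zeta+t\zeta'\in C$ for all $t$.

Call $\zeta$ *active* if $\mu(\zeta)\notin\mathbb Cp$, that is, if it pairs nontrivially with $L$. Let $U$ be the span of $L$ and the active elements of $C$.

If $\zeta\in C$ is active, then $\zeta+\eta\in C$ for generic $\eta\in L$, and hence for all $\eta\in L$. If $\zeta'\in C$ is also active, then $\{\zeta+\eta,\zeta'\}\ne0$ for generic $\eta$, so $\zeta+t\zeta'+L\subset C$. For generic $t$ these elements are again active. Repeating the argument and taking the closure gives $U\subset C$.

For $\phi\in g_2$ and $\eta=(b,dp)\in L$, put $\zeta=\{\eta,\phi\}=\partial_b\phi$. Then $(v,\mu(\zeta))=\partial_v\partial_b\phi$. Step 3 with $v\in p^\perp\setminus\mathbb Cp$ shows that $\zeta$ is active for generic $(\phi,b)$. In that case

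$$\exp(-t\operatorname{ad}\phi)\,\eta=\eta+t\zeta+O(t^2)$$

is an active element of $C$ for small $t\ne0$. So $\zeta\in U$, and by density this holds for all $(\phi,b)$.

By Step 3 again, only multiples of $p$ are orthogonal to $\mu(U)$. Hence $\mu(U)=p^\perp$, and $C=U=V$.

*Step 5.* Take $\eta=(m,dp)\in L$ with $m$ non-null. A generic $\zeta\in V$ has $\{\zeta,\eta\}\ne0$, and a suitable map $\exp(t\operatorname{ad}(\zeta-\eta)^2)$ takes $\eta$ to $\zeta$. By Steps 2 and 4, $\zeta^k\in g_k$. These powers span $\operatorname{Sym}^kV$. ∎

We can now return from the free limit to system (1).

**Theorem 2.** *Let $M$ be irreducible, nonsingular, symmetric and not of Toda type. On the whole phase space for $n\ge2$, and on the level $H=0$ for $n\ge3$, the Galois algebra of (1) is*

$$\mathbb C X\ \oplus\ \{X_f:\ Xf=0,\ Sf=f\}.$$

**Proof.** The sum is direct, because $S$ commutes with these $X_f$ but not with $X$. By Theorem 1 and Lemma 1, it remains to show that $X_fF=0$ for admissible $f$ and regular $F$. Let $F$ have order $N$.

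Record the $(N+1)$-jet of $f$ by its derivatives in $x$ and $p$. Equations (3) and their derivatives up to order $N$ are linear equations for this jet, with coefficients polynomial in $(q,p)$. By the Frobenius theorem, applied to $X$ and to $X_K$, their rank at $q=0$ equals their generic rank. Their solutions therefore form a vector bundle $\mathcal E$ over a Zariski neighbourhood of $\{q=0\}$ in $\bar\Sigma$.

The quantity $\Psi=X_fF$ is a regular function on the fibre product of $\mathcal E$ and $J$. The flow of $X$ transports both the frame and the germ $f$. It preserves $\Psi$, since $XF=0$ and $[X,X_f]=0$.

On a jet coordinate $\partial^\beta f$, the generator of this flow acts by $\partial^\beta f\mapsto[X,\partial^\beta]f$. This action is regular at $q=0$. There it only trades a derivative in $p$ for a derivative in $x$, so it is nilpotent. Thus (4) remains valid on the enlarged space.

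If $\Psi$ were nonzero, (4) would force its lowest-order part in $q$ to have degree zero. But its restriction to $q=0$ is $X_fF_0$, which vanishes by Lemma 7. ∎

Local first integrals always exist. The theorem shows how transcendental they must be.

**Corollary 1.** *Let $\varphi$ be a local holomorphic first integral on $\Sigma$, independent of $H$ in case (A) and nonconstant in case (B). For $k\geq1$, the field generated over $\mathbb C(\Sigma)$ by $\varphi$ and its partial derivatives up to order $k$ has transcendence degree at least*

$$\binom{k+d-2}{d-2}-1 .$$

**Proof.** Let $Y$ be the Zariski closure of the graph of the $k$-jet of $\varphi$. The transcendence degree is the dimension of the generic fibre of $Y\to\Sigma$. The flow of $X$ preserves $Y$.

A frame identifies the $k$-jets of functions at its base point with a fixed vector space. Consider the polynomials of degree at most $s$ which vanish on the fibre of $Y$. They define a rational map from the frames to a Grassmannian, and for large $s$ they determine the generic fibre. The coordinates of this map are differential invariants. By Theorem 2, the lift of $X_f$ is tangent to $Y$ for every admissible $f$.

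We claim that $d\varphi$ is generically nonzero on $\ker dH\cap\ker\theta$. Otherwise $d\varphi=g\theta+g'dH$ on $\Sigma$. Taking the exterior derivative gives $g\,\omega=0$ on this kernel. The rank of $\omega$ there is $2n-2$ in case (A) and $2n-4$ in case (B). So $g=0$, contrary to the assumption.

Work at a generic point. Let $\zeta$ be a generic covector annihilating $X$ and $S$, and let $f$ be admissible with lowest-order term $\zeta^{i+1}$, where $1\le i\le k$. The field $X_f$ vanishes at the point, so the $k$-jet of $X_f\varphi$ is tangent to the fibre of $Y$.

The Hamiltonian vectors of the covectors annihilating $X$ and $S$ fill $\ker dH\cap\ker\theta$. By the claim, $X_f\varphi$ therefore begins with a nonzero multiple of $\zeta^i$. These covectors, restricted to $T\Sigma$, form a space of dimension $d-2$. The fibre thus has dimension at least $\sum_{i=1}^k\dim\operatorname{Sym}^i\mathbb C^{d-2}$, which is the stated number. ∎

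**Remark 3.1.** The bound tends to infinity with $k$, so $\varphi$ lies in no differential field of finite transcendence degree over $\mathbb C(\Sigma)$. This excludes every function built from the coordinates by finitely many of the following steps:

- algebraic operations and differentiations;
- quadratures and solutions of integrable linear systems;
- substitutions into solutions of algebraic ordinary differential equations, such as elliptic, modular or Painlevé functions.

The same exclusion holds on each level $H=h\ne0$. A first integral there extends to case (A) by composition with the algebraic map $(q,p)\mapsto(qh/H,\,p\sqrt{h/H})$.

**Corollary 2.** *In case (A), the rational first integrals form the field $\mathbb C(H)$. The rational vector fields commuting with $X$ are $\mathbb C(H)X$. The invariant rational bivectors are the $\mathbb C(H)$-combinations of $\omega^{-1}$ and $X\wedge S$.*

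**Proof.** By Theorem 2, all these objects are preserved by every $X_f$ with $f$ admissible. These fields span $\ker dH$ at generic points, and the energy levels are irreducible. This proves the first statement.

Where $H\ne0$, the tangent space is $\langle X,S\rangle\oplus(\ker dH\cap\ker\theta)$. The fields $X_f$ vanishing at the point act trivially on the first summand and as the full symplectic algebra on the second. So an invariant vector is a combination of $X$ and $S$, and an invariant bivector is a combination of $\omega^{-1}$ and $X\wedge S$. The coefficients are annihilated by all $X_f$, so they lie in $\mathbb C(H)$. Finally, $[X,S]\ne0$ excludes $S$. ∎

Invariant bivectors of the form $X\wedge S$ are constructed in [19]. Corollary 2 shows that, for (1), this construction and $\omega^{-1}$ give all of them.

**Remark 3.2.** The BKL matrix (2) is indefinite, so it is not of Toda type. Since $n=3$, Theorem 2 and Corollary 1 hold on the constraint surface itself.

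**Remark 3.3.** The condition $n\ge3$ in case (B) cannot be dropped. Let $n=2$ and $M_{11}+M_{22}=2M_{12}$; such a matrix is not of Toda type. The vector $\delta=\alpha_1-\alpha_2$ is null, so $K=(\delta,p)(\delta',p)$ for some $\delta'$. On $H=0$ we have $X(\delta,p)=bK$, with $b=M_{11}-M_{12}$. Hence $(\delta,p)\,e^{-b(\delta',x)}$ is an elementary first integral on that level.

## 4. Conclusions

For irreducible nonsingular symmetric $M$, system (1) obeys a dichotomy. If $M$ is of Toda type, the system is completely integrable by polynomials. Otherwise its Galois algebra is the largest one compatible with the energy, the symplectic form and the scaling, and every additional first integral generates a differential field of infinite transcendence degree. In this sense there are no partially integrable cases on the whole phase space.

For $n\ge3$, the statement about first integrals holds on every energy level, including the BKL constraint. The zero-energy level for $n=2$ behaves differently and is not classified here. Singular matrices $M$ are also left aside, because the proof uses the linear independence of the $\alpha_k$.
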